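\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\whG}{\widehat{\GG}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Linf}{\mathrm{L}^{\infty}(\GG)}
\newcommand{\Lj}{\mathrm{L}^{1}(\GG)}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\BH}{\mathrm{B}(\HH)}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\LUC}{\mathrm{LUC}}
\newcommand{\RUC}{\mathrm{RUC}}
\newcommand{\cst}{$\mathrm{C}^*$}
\newcommand{\vt}{\,\bar\otimes\,}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\is}[2]{\langle#1\,|\,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
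\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Uniform continuity and semi-regularity of\\ locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the space $\LUC(\GG)$ of left uniformly continuous elements of a locally compact quantum group need not be a \cst-algebra. This settles a problem going back to Runde. More precisely, if $\GG$ is second countable and either amenable or coamenable, then $\LUC(\GG)$ is a \cst-algebra if and only if $\GG$ is semi-regular. For an arbitrary second countable $\GG$ we give a necessary and sufficient condition in terms of the Kac--Takesaki operator. Counterexamples are provided by the adelic $ax+b$ quantum groups of Baaj, Skandalis and Vaes.
\end{abstract}

\section{Introduction}

On a locally compact group, a product of two bounded uniformly continuous functions is uniformly continuous. The dual object, Granirer's space of uniformly continuous functionals on the Fourier algebra (\cite{Granirer}), is also a \cst-algebra. Runde (\cite{Runde}) studied a common generalization: for a locally compact quantum group $\GG$, the space $\LUC(\GG)$ is the closed linear span of the convolutions $(\omega\otimes\id)\Delta(x)$ with $\omega\in\Lj$, $x\in\Linf$. He proved that it is an operator system lying between $\mathrm{C}_0(\GG)$ and its multiplier algebra, and that it is a \cst-algebra under additional assumptions. Whether it is always a \cst-algebra was left open.

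Salmi (\cite{Salmi}) continued the study of the coamenable case. The strongest positive result is due to Hu, Neufang and Ruan (\cite{HNR1}, see also \cite{HNR2}): $\LUC(\GG)$ is a \cst-algebra whenever $\GG$ is semi-regular. A closely related statement for coactions appears in \cite[Section 5]{BSV}, and recent work on uniformly continuous and weakly almost periodic elements can be found in \cite{FKE}. Quantum groups which are not semi-regular exist (\cite{BSV}), and to our knowledge the problem has not been decided for any of them.

We answer the question in the negative and show that the theorem of Hu, Neufang and Ruan has a converse. \emph{A second countable quantum group $\GG$ which is amenable or coamenable is semi-regular if and only if $\LUC(\GG)$ is a \cst-algebra} (Theorem \ref{main}). Without (co)amenability we still obtain an exact criterion (Theorem \ref{criterion}), but we do not know whether it always forces semi-regularity.

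One step of our proof resembles a device used by Krajczok for type I quantum groups (\cite[Section 5]{Krajczok}). There one applies operators on the representation space to the vectors defining a matrix coefficient, and trades them for multiplication by an element of $\Linf$. The operators are imaginary powers of the Duflo--Moore operators, and the element is $\delta^{it}$. We make such a trade asymptotically and without the type I assumption. If $\GG$ is not semi-regular, Voiculescu's theorem supplies a sequence of isometries on the space of the regular representation. We trade them for elements of $\Linf$ which are almost isometric and almost invariant under left translations. With their help, an infinite row of matrix coefficients can be encoded in a single element of $\LUC(\GG)$.

Sections \ref{secnot} and \ref{secprel} contain the notation and preparatory lemmas. The trade is carried out in Section \ref{secrel}. As a by-product, $\GG$ is semi-regular whenever $\Linf$ has a normal tracial state. In Section \ref{secprod} we compute products of uniformly continuous elements and derive the general criterion. The main theorem is proved in Section \ref{secspecial}, and Section \ref{secex} contains the counterexamples.

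\section{Notation}\label{secnot}

Throughout, $\GG$ is a \textbf{locally compact quantum group} in the sense of Kustermans and Vaes (\cite{KV}). We assume that it is \textbf{second countable}, so that $\HH=\mathrm{L}^2(\GG)$ is separable. We write $\KK$ for the compact operators on $\HH$ and $[\,\cdot\,]$ for the norm closed linear span. Scalar products are linear in the second variable, and $\omega_{\xi,\eta}=\is{\xi}{\cdot\,\eta}$. Every element of $\Lj=\Linf_*$ has this form. A vector $\xi$ gives operators $\ket{\xi}\colon\CC\to\HH$ and $\bra{\xi}=\ket{\xi}^*$.

Let $\W\in\Linf\vt\mathrm{L}^\infty(\whG)$ be the \textbf{Kac--Takesaki operator}, let $J,\hat J$ be the modular conjugations of the left Haar integrals of $\GG$ and $\whG$, and put $u=\hat JJ$. We need the following standard formulas (\cite{KV}), in which $x\in\Linf$:
\begin{gather}
\Delta(x)=\W^*(\I\otimes x)\W,\qquad(\Delta\otimes\id)\W=\W_{13}\W_{23},\qquad(\hat J\otimes J)\W(\hat J\otimes J)=\W^*,\label{W}\\
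\Delta^{\mathrm{op}}(x)=(\I\otimes u)\W(\I\otimes u^*xu)\W^*(\I\otimes u^*).\label{op}
\end{gather}
Equation \eqref{op} is the implementation of $\Delta$ by the right regular representation, rewritten in terms of $\W$. The operators $\lambda(\omega)=(\omega\otimes\id)\W$ $(\omega\in\Lj)$ form a dense subspace of $\mathrm{C}_0(\whG)$, which acts nondegenerately on $\HH$. If $\Delta(x)=x\otimes\I$, then $x$ is a scalar.

The comultiplication extends to an injective normal $*$-homomorphism
\[
\alpha\colon\BH\ni A\mapsto\W^*(\I\otimes A)\W\in\Linf\vt\BH
\]
with $(\Delta\otimes\id)\alpha=(\id\otimes\alpha)\alpha$. For $\omega\in\Lj$ put $T_\omega=(\omega\otimes\id)\alpha$. This is a normal map on $\BH$ which preserves $\Linf$, and $\|T_\omega\|_{cb}\le\|\omega\|$. With $\omega*\mu=(\omega\otimes\mu)\Delta$ we have
\begin{equation}\label{T}
T_\mu T_\omega=T_{\omega*\mu},\qquad(T_\omega\otimes\id)\alpha=\alpha T_\omega.
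\end{equation}
We will work with four spaces, in whose definitions $\omega$ runs over $\Lj$:
\begin{align*}
\LUC(\GG)&=[T_\omega(x)\mid x\in\Linf],&\mathcal{D}&=[T_\omega(k)\mid k\in\KK],\\
\LUC(\GG,\HH)&=[(T_\omega\otimes\id)Y\mid Y\in\Linf\vt\BH],&\mathcal{X}&=[T_\omega(A)\mid A\in\BH].
\end{align*}
The space $\LUC(\GG)$ is closed and selfadjoint, so it is a \cst-algebra exactly when it is closed under multiplication. The space $\RUC(\GG)$ is defined in the same way using $(\id\otimes\omega)\Delta$. It is the image of $\LUC(\GG)$ under the unitary antipode.

We call $\GG$ \textbf{amenable} if there is a state $m$ on $\Linf$ with $m(T_\omega(x))=\omega(\I)m(x)$ for all $\omega\in\Lj$, $x\in\Linf$. We call it \textbf{coamenable} if $\Lj$ has a bounded approximate identity. By \cite[Theorem 3.1]{BT}, this is equivalent to the existence of a character on $\mathrm{C}_0(\GG)$.

For bounded sequences of operators we write $a_n\sim b_n$ if $a_n-b_n\to0$ strongly. This relation is preserved by multiplication from the left by a bounded sequence and by multiplication from the right by a fixed operator. It is also preserved by amplifications, hence by $\Delta$, and by the slice maps $\omega_{\xi,\eta}\otimes\id$.

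\section{Preliminaries}\label{secprel}

Let
\[
\mathcal{C}=[(\bra{\xi}\otimes\I)\W(\I\otimes\ket{\zeta})\mid\xi,\zeta\in\HH]\subseteq\BH.
\]
This space is a \cst-algebra (\cite[Section 2]{BSV}), and $\GG$ is called \textbf{semi-regular} if $\KK\subseteq\mathcal{C}$ (\cite{Baaj,BSV}). Replacing $\W$ with the Kac--Takesaki operator of $\whG$, which is the flip of $\W^*$, replaces $\mathcal{C}$ with $\mathcal{C}^*=\mathcal{C}$. Thus $\GG$ is semi-regular if and only if $\whG$ is. The next lemma is essentially known (cf.~\cite{BSV,HNR2}); we include a proof in our conventions.

\begin{lemma}\label{D}
We have $\mathcal{D}=J\mathcal{C}J$, and this is a separable irreducible \cst-algebra. If $\GG$ is semi-regular then $\KK\subseteq\mathcal{D}$. Otherwise $\KK\cap\mathcal{D}=\{0\}$.
\end{lemma}

\begin{proof}
Put $d_{\zeta,\xi}=(\I\otimes\bra{\zeta})\W(\ket{\xi}\otimes\I)$. Then $T_{\omega_{\xi,\xi'}}(\ket{\zeta}\bra{\zeta'})=d_{\zeta,\xi}^*d_{\zeta',\xi'}$. The last formula of \eqref{W} gives $d_{\zeta,\xi}=\hat Jc^*J$, where $c=(\bra{\hat J\xi}\otimes\I)\W(\I\otimes\ket{J\zeta})$. Hence $\mathcal{D}=J[\mathcal{C}\mathcal{C}^*]J=J\mathcal{C}J$. This algebra is separable because $\HH$ is.

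If $a$ commutes with $\mathcal{C}$, then $(\I\otimes a)\W=\W(a\otimes\I)$, i.e.~$\alpha(a)=a\otimes\I$. So $a\in\Linf$ and $\Delta(a)=a\otimes\I$, which makes $a$ a scalar. Finally, an irreducible \cst-algebra containing a nonzero compact operator contains $\KK$.
\end{proof}

We will use Voiculescu's theorem (\cite{Voiculescu}, \cite[Section II.5]{Davidson}) in the following form.

\begin{theorem}\label{Voi}
Let $\mathcal{B}\subseteq\BH$ be a separable \cst-algebra with $\I\in\mathcal{B}$ and $\mathcal{B}\cap\KK=\{0\}$. There is a unitary $U\colon\HH\otimes\ell^2(\NN)\to\HH$ such that $b-U(b\otimes\I)U^*\in\KK$ for all $b\in\mathcal{B}$.
\end{theorem}

\begin{corollary}\label{S}
If $\GG$ is not semi-regular, there are isometries $S_n\in\BH$ $(n\in\NN)$ with pairwise orthogonal ranges such that $\|S_n^*dS_n-d\|\to0$ for all $d\in\mathcal{D}$.
\end{corollary}

\begin{proof}
Put $\mathcal{B}=\mathcal{D}+\CC\I$. If $b\in\mathcal{B}$ is compact, then $b\mathcal{D}\subseteq\mathcal{D}\cap\KK=\{0\}$, so $b=0$. Take $U$ from Theorem \ref{Voi} and let $S_n\xi=U(\xi\otimes e_n)$, where $(e_n)$ is the standard basis of $\ell^2(\NN)$. Then $S_n^*dS_n-d=S_n^*kS_n$ with $k=d-U(d\otimes\I)U^*$ compact. This tends to $0$ in norm, since $S_n^*\to0$ strongly.
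\end{proof}

Fix an orthonormal basis $(\varepsilon_r)_{r\ge1}$ of $\HH$.

\begin{definition}
A \textbf{row} is a bounded operator $X\colon\HH\otimes\HH\to\HH$ whose entries $X_r=X(\I\otimes\ket{\varepsilon_r})$ belong to $\Linf$. For $\zeta,\theta\in\HH$ we define a matrix coefficient and a row of matrix coefficients by
\[
M_{\zeta,\theta}=(\id\otimes\omega_{\zeta,\theta})\W,\qquad M_\zeta=(\I\otimes\bra{\zeta})\W.
\]
\end{definition}

A sequence $(X_r)$ in $\Linf$ is the sequence of entries of a row if and only if $\sum_rX_rX_r^*$ is bounded. The map $T_\omega\otimes\id$ acts entrywise on rows, and also on elements of $\Linf\vt\BH$ viewed as matrices. Equations \eqref{W} and \eqref{op} immediately give
\begin{gather}
(T_\omega\otimes\id)M_\zeta=M_{\lambda(\omega)^*\zeta},\qquad M_\zeta^*M_{\zeta'}=\alpha(\ket{\zeta}\bra{\zeta'}),\label{rows}\\
T_{\omega_{\xi,\eta}}(x)=M_{u^*\xi}(\I\otimes u^*xu)M_{u^*\eta}^*\qquad(x\in\Linf).\label{sandwich}
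\end{gather}

The last lemma of this section contains the standard construction of an equivariant map from an invariant mean (cf.~\cite{BT,CN}).

\begin{lemma}\label{slice}$ $
\begin{enumerate}[label=\arabic*)]
\item If $Y\in\LUC(\GG,\HH)$ and $\rho\in\BH_*$, then $(\id\otimes\rho)(\W Y\W^*)\in\LUC(\GG)$.
\item If $\GG$ is amenable, there is a linear contraction $\Psi\colon\Linf\vt\BH\to\BH$ such that $\Psi\alpha=\id$ and $\Psi(T_\omega\otimes\id)=T_\omega\Psi$ for all $\omega\in\Lj$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $Y_0\in\Linf\vt\BH$. For a normal functional $\vartheta$ on $\Linf\vt\BH$, let $z_\vartheta\in\Linf$ be obtained by applying $\vartheta$ to legs $1$ and $3$ of $(\Delta\otimes\id)(\W Y_0\W^*)$. Then $\|z_\vartheta\|\le\|\vartheta\|\|Y_0\|$, and for product functionals
\begin{equation}\label{prod}
z_{\mu\otimes\rho'}=T_\mu\bigl((\id\otimes\rho')(\W Y_0\W^*)\bigr).
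\end{equation}
Product functionals are linearly dense in the predual, so $z_\vartheta\in\LUC(\GG)$ for every $\vartheta$. By \eqref{W},
\[
\W_{23}\,(\Delta\otimes\id)(Y_0)\,\W_{23}^*=\W_{13}^*\,(\Delta\otimes\id)(\W Y_0\W^*)\,\W_{13}.
\]
Applying $\omega\otimes\id\otimes\rho$ we get
\begin{equation}\label{z}
(\id\otimes\rho)\bigl(\W\,(T_\omega\otimes\id)(Y_0)\,\W^*\bigr)=z_\vartheta,\qquad\text{where }\vartheta=(\omega\otimes\rho)(\W^*\cdot\W).
\end{equation}
Point 1) follows by linearity and continuity.

Now let $m$ be an invariant state and define $\Psi$ by
\[
\rho(\Psi(Y))=m\bigl((\id\otimes\rho)(\W Y\W^*)\bigr)\qquad(\rho\in\BH_*).
\]
It is a contraction and $\Psi\alpha=\id$. By \eqref{prod} and invariance, $m(z_\vartheta)=\vartheta(\I\otimes\Psi(Y_0))$ for product functionals, and hence for all $\vartheta$. For the functional in \eqref{z} this reads $\rho(\Psi((T_\omega\otimes\id)Y_0))=\rho(T_\omega(\Psi(Y_0)))$.
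\end{proof}

\section{Relation between isometries and matrix coefficients}\label{secrel}

In this section we show that the isometries $S_n$ act on matrix coefficients asymptotically as multiplication operators. More precisely, we construct $t_n\in\Linf$ such that
\[
M_{\zeta,S_n\theta}\sim t_nM_{\zeta,\theta}\qquad(\zeta,\theta\in\HH).
\]
Suppose that $\GG$ is not semi-regular, take $(S_n)$ from Corollary \ref{S} and fix a unit vector $\zeta_0\in\HH$. Define
\[
Z_n=\W(\I\otimes S_n)\W^*\in\Linf\vt\BH,\qquad t_n=(\id\otimes\omega_{\zeta_0,\zeta_0})Z_n\in\Linf.
\]
The operators $Z_n$ are isometries with pairwise orthogonal ranges.

\begin{proposition}\label{t}
If $\GG$ is not semi-regular, then
\begin{enumerate}[label=\arabic*)]
\item $Z_n\sim t_n\otimes\I$, or equivalently $\W(\I\otimes S_n)\sim(t_n\otimes\I)\W$,
\item $t_n^*t_n\to\I$ strongly and $\sum_nt_nt_n^*\le\I$,
\item $\Delta(t_n)\sim\I\otimes t_n$.
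\end{enumerate}
\end{proposition}

\begin{proof}
1) Let $k\in\KK$. All slices $(\omega\otimes\id)\alpha(k)$ lie in $\mathcal{D}$, so the bounded sequence $(\I\otimes S_n^*)\alpha(k)(\I\otimes S_n)$ converges weakly to $\alpha(k)$. Conjugating by $\W$ we obtain
\[
Z_n^*(\I\otimes k)Z_n\to\I\otimes k\quad\text{weakly}\qquad(k\in\KK).
\]
Write $\tilde k=\I\otimes k$. For $\Xi\in\HH\otimes\HH$ it follows that
\[
\|\tilde kZ_n\Xi-Z_n\tilde k\Xi\|^2=\is{\Xi}{Z_n^*\tilde k^*\tilde kZ_n\Xi}-2\operatorname{Re}\is{\tilde k\Xi}{Z_n^*\tilde kZ_n\Xi}+\|\tilde k\Xi\|^2\to0.
\]
Take $k=\ket{\eta}\bra{\zeta_0}$ and $\Xi=\xi\otimes\zeta_0$. Then $\tilde kZ_n\Xi=t_n\xi\otimes\eta$ and $Z_n\tilde k\Xi=Z_n(\xi\otimes\eta)$. Such vectors $\xi\otimes\eta$ are linearly dense, so $Z_n\sim t_n\otimes\I$.

2) The operators $t_n$ are contractions, and $\|t_n\xi\|\to\|\xi\|$ by 1). Hence $t_n^*t_n\to\I$ strongly. The Schwarz inequality gives $t_nt_n^*\le(\id\otimes\omega_{\zeta_0,\zeta_0})(Z_nZ_n^*)$, and $\sum_nZ_nZ_n^*\le\I$.

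3) By \eqref{W} we have $(\Delta\otimes\id)Z_n=\W_{13}(Z_n)_{23}\W_{13}^*$. Using 1) on both sides,
\[
\Delta(t_n)\otimes\I\sim\W_{13}(Z_n)_{23}\W_{13}^*\sim\W_{13}(\I\otimes t_n\otimes\I)\W_{13}^*=\I\otimes t_n\otimes\I.\qedhere
\]
\end{proof}

The first consequence strengthens the last part of Lemma \ref{D}.

\begin{corollary}\label{X}
If $\GG$ is not semi-regular, then $\mathcal{X}\cap\KK=\{0\}$.
\end{corollary}

\begin{proof}
Let $A\in\BH$ and $\omega=\omega_{\xi,\xi'}$. By Proposition \ref{t},
\begin{align*}
\lim_n\is{S_n\eta}{T_\omega(A)S_n\eta'}&=\lim_n\is{\W(\xi\otimes S_n\eta)}{(\I\otimes A)\W(\xi'\otimes S_n\eta')}\\
&=\lim_n\is{\W(\xi\otimes\eta)}{(t_n^*t_n\otimes A)\W(\xi'\otimes\eta')}=\is{\eta}{T_\omega(A)\eta'}.
\end{align*}
Thus $S_n^*BS_n\to B$ weakly for every $B\in\mathcal{X}$. If $B$ is compact, then $S_n^*BS_n\to0$, so $B=0$.
\end{proof}

The second consequence should be compared with \cite[Corollary 5.7]{Krajczok}, where a Weyl relation excludes finite dimensional representations. Here they are excluded by an approximate Cuntz relation.

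\begin{corollary}\label{trace}
If $\Linf$ or $\mathrm{L}^\infty(\whG)$ has a normal tracial state, then $\GG$ is semi-regular. In particular, if $\GG$ is type I and its finite dimensional irreducible representations form a set of positive Plancherel measure, then $\GG$ is semi-regular.
\end{corollary}

\begin{proof}
Let $\tau$ be a normal tracial state on $\Linf$ and suppose that $\GG$ is not semi-regular. Point 2) of Proposition \ref{t} gives $\tau(t_n^*t_n)\to1$ and $\sum_n\tau(t_n^*t_n)=\sum_n\tau(t_nt_n^*)\le1$, a contradiction. The same argument applies to $\whG$.

For type I groups, $\mathrm{L}^\infty(\whG)$ is isomorphic to $\int^\oplus\mathrm{B}(\HH_\pi)\,\mathrm{d}\mu(\pi)$, where $\mu$ is the Plancherel measure (Desmedt's theorem, see \cite[Proposition 3.4]{Krajczok}). Under our assumption this algebra has a normal tracial state.
\end{proof}

\section{Products expressed on the level of operator matrices}\label{secprod}

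We now use the elements $t_n$ to encode a row in a single element of $\Linf$. The encoding is compatible with convolutions and with products.

\begin{proposition}\label{Phi}
Suppose that $\GG$ is not semi-regular. There is a linear contraction $\Phi\colon\Linf\to\Linf\vt\BH$ with the following properties.
\begin{enumerate}[label=\arabic*)]
\item $\Phi(T_\omega(y))=(T_\omega\otimes\id)\Phi(y)$ for all $\omega\in\Lj$ and $y\in\Linf$.
\item For any rows $X,X'$ there are $x,x'\in\Linf$ such that for all $\omega,\omega'\in\Lj$
\[
\Phi\bigl(T_\omega(x)^*\,T_{\omega'}(x')\bigr)=\bigl((T_\omega\otimes\id)X\bigr)^*\,(T_{\omega'}\otimes\id)X'.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Using a bijection, relabel the sequences $(Z_n)$, $(t_n)$ as $(Z_{l,r})$, $(t_{l,r})$ with $l\ge1$, $r\ge0$. For each fixed $r$, the limit relations of Proposition \ref{t} hold as $l\to\infty$. Below, $\sim$ refers to this limit.

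Let $v_l$ be the row with entries $(t_{l,r})_{r\ge1}$. It is a contraction by point 2) of Proposition \ref{t}. Fix a free ultrafilter $\mathcal{U}$ on $\NN$ and define, with limits in the weak$^*$ topology,
\[
\Phi(y)=\lim_{l\to\mathcal{U}}v_l^*yv_l,\qquad\text{so that}\qquad\Phi(y)_{r,s}=\lim_{l\to\mathcal{U}}t_{l,r}^*\,y\,t_{l,s}\quad(r,s\ge1).
\]

1) Let $\omega=\omega_{\xi,\xi'}$ and $\eta,\eta'\in\HH$. Since $\I\otimes t_{l,r}\sim\Delta(t_{l,r})$ for every $r$,
\begin{align*}
\is{\eta}{t_{l,r}^*T_\omega(y)t_{l,s}\eta'}&=\is{\xi\otimes t_{l,r}\eta}{\Delta(y)(\xi'\otimes t_{l,s}\eta')}\\
&=\is{\xi\otimes\eta}{\Delta(t_{l,r}^*yt_{l,s})(\xi'\otimes\eta')}+o(1)\\
&=\is{\eta}{T_\omega(t_{l,r}^*yt_{l,s})\eta'}+o(1).
\end{align*}
As $T_\omega$ is normal, passing to the limit gives $\Phi(T_\omega(y))_{r,s}=T_\omega(\Phi(y)_{r,s})$.

2) For a row $X$ and $l\ge1$ put
\[
\tilde x_l=Z_{l,0}\sum_{r\ge1}(X_r\otimes\I)Z_{l,r}^*.
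\]
The sum is the product of the row $(X_r\otimes\I)_r$ and the contractive column $(Z_{l,r}^*)_r$. It therefore converges strongly, and $\|\tilde x_l\|\le\|X\|$. The operators $\tilde x_l$ have pairwise orthogonal ranges, and so do their adjoints. Hence $\tilde x=\sum_l\tilde x_l$ converges strongly in $\Linf\vt\BH$, and
\[
\tilde xZ_{l,r}=Z_{l,0}(X_r\otimes\I)\qquad(l,r\ge1).
\]
Define $x=(\id\otimes\omega_{\zeta_0,\zeta_0})\tilde x\in\Linf$. By point 1) of Proposition \ref{t},
\[
xt_{l,r}=(\id\otimes\omega_{\zeta_0,\zeta_0})\bigl(\tilde x(t_{l,r}\otimes\I)\bigr)\sim(\id\otimes\omega_{\zeta_0,\zeta_0})(\tilde xZ_{l,r})=t_{l,0}X_r.
\]
Applying $\Delta$ and using point 3) of Proposition \ref{t} twice, we get
\[
\Delta(x)(\I\otimes t_{l,r})\sim\Delta(xt_{l,r})\sim\Delta(t_{l,0})\Delta(X_r)\sim(\I\otimes t_{l,0})\Delta(X_r).
\]
Slicing the first leg yields
\[
T_\omega(x)t_{l,r}\sim t_{l,0}T_\omega(X_r)\qquad(\omega\in\Lj,\ r\ge1).
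\]
Construct $x'$ from $X'$ in the same way. Since $t_{l,0}^*t_{l,0}\to\I$, for all $\eta,\eta'\in\HH$ we have
\[
\lim_{l\to\infty}\is{T_\omega(x)t_{l,r}\eta}{T_{\omega'}(x')t_{l,s}\eta'}=\is{T_\omega(X_r)\eta}{T_{\omega'}(X'_s)\eta'}.
\]
This says that the $(r,s)$ entry of $\Phi(T_\omega(x)^*T_{\omega'}(x'))$ is $T_\omega(X_r)^*T_{\omega'}(X'_s)$, as claimed.
\end{proof}

We can now decide when $\LUC(\GG)$ is an algebra. The ``if'' part below is a variant of the arguments used for semi-regular quantum groups in \cite{BSV,HNR1}.

\begin{theorem}\label{criterion}
Let $\GG$ be a second countable locally compact quantum group. Then $\LUC(\GG)$ is a \cst-algebra if and only if
\begin{equation}\label{crit}
\W^*(\I\otimes k)\W\in\LUC(\GG,\HH)\qquad\text{for all }k\in\KK.
\end{equation}
Condition \eqref{crit} holds whenever $\GG$ is semi-regular.
\end{theorem}

\begin{proof}
By \eqref{T} we have $\alpha(\mathcal{D})\subseteq\LUC(\GG,\HH)$, so the last assertion follows from Lemma \ref{D}.

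Assume \eqref{crit}. By \eqref{sandwich} and \eqref{rows}, a product $T_\omega(x)T_{\omega'}(x')$ with $x,x'\in\Linf$ has the form
\[
M_{\zeta_1}(\I\otimes A)M_{\zeta_2}^*M_{\zeta_3}(\I\otimes B)M_{\zeta_4}^*=(\id\otimes\omega_{\zeta_1,\zeta_4})(\W Y\W^*),
\]
where $A,B\in\BH$ and $Y=(\I\otimes A)\,\alpha(\ket{\zeta_2}\bra{\zeta_3})\,(\I\otimes B)$. The space $\LUC(\GG,\HH)$ is a bimodule over $\I\otimes\BH$, so it contains $Y$. By Lemma \ref{slice} the product lies in $\LUC(\GG)$. Thus $\LUC(\GG)$ is closed under multiplication.

Conversely, assume that $\LUC(\GG)$ is a \cst-algebra. If $\GG$ is semi-regular, then \eqref{crit} is already proved, so suppose that it is not. Apply Proposition \ref{Phi} to the rows $X=M_\zeta$ and $X'=M_{\zeta'}$. By \eqref{rows},
\[
\Phi\bigl(T_\omega(x)^*T_{\omega'}(x')\bigr)=\alpha\bigl(\ket{\lambda(\omega)^*\zeta}\bra{\lambda(\omega')^*\zeta'}\bigr).
\]
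The argument of $\Phi$ belongs to $\LUC(\GG)$ by assumption. Point 1) of Proposition \ref{Phi} shows that $\Phi(\LUC(\GG))\subseteq\LUC(\GG,\HH)$, so the right hand side lies in $\LUC(\GG,\HH)$. The vectors $\lambda(\omega)^*\zeta$ are linearly dense in $\HH$, so the rank one operators occurring here are linearly dense in $\KK$. This proves \eqref{crit}.
\end{proof}

\section{Special cases}\label{secspecial}

For amenable and for coamenable quantum groups, condition \eqref{crit} can be pulled back along $\alpha$. This gives our main result.

\begin{theorem}\label{main}
Let $\GG$ be a second countable locally compact quantum group. Consider the conditions:
\begin{enumerate}[label=\arabic*)]
\item $\GG$ is semi-regular,
\item $\LUC(\GG)$ is a \cst-algebra,
\item $\RUC(\GG)$ is a \cst-algebra,
\item $\W^*(\I\otimes\KK)\W\subseteq\LUC(\GG,\HH)$,
\item $\Linf$ or $\mathrm{L}^\infty(\whG)$ has a normal tracial state.
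\end{enumerate}
We always have
\[
5)\ \Longrightarrow\ 1)\ \Longrightarrow\ 2)\ \Longleftrightarrow\ 3)\ \Longleftrightarrow\ 4).
\]
If $\GG$ is amenable or coamenable, then conditions $1)$--$4)$ are equivalent.
\end{theorem}

\begin{proof}
The unitary antipode is a $*$-antiautomorphism of $\Linf$ carrying $\LUC(\GG)$ onto $\RUC(\GG)$, which gives $2)\Leftrightarrow3)$. The other unconditional implications are Corollary \ref{trace} and Theorem \ref{criterion}. It remains to derive 1) from 4).

Suppose that $\GG$ is coamenable, and let $(e_i)$ be a bounded approximate identity of $\Lj$. For $Y=(T_\omega\otimes\id)Y_0$, equation \eqref{T} gives
\[
\|(T_{e_i}\otimes\id)Y-Y\|\le\|\omega*e_i-\omega\|\,\|Y_0\|\to0.
\]
The maps $T_{e_i}\otimes\id$ are uniformly bounded, so this convergence extends to all $Y\in\LUC(\GG,\HH)$. Take $Y=\alpha(k)$ with $k\in\KK$. Since $\alpha$ is isometric, \eqref{T} yields
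\[
\|T_{e_i}(k)-k\|=\|(T_{e_i}\otimes\id)\alpha(k)-\alpha(k)\|\to0.
\]
Hence $\KK\subseteq\mathcal{D}$, and $\GG$ is semi-regular by Lemma \ref{D}.

Suppose now that $\GG$ is amenable, and take $\Psi$ from Lemma \ref{slice}. It maps $\LUC(\GG,\HH)$ into $\mathcal{X}$, so
\[
\KK=\Psi(\alpha(\KK))\subseteq\mathcal{X}.
\]
By Corollary \ref{X}, $\GG$ is semi-regular.
\end{proof}

\begin{remark}
The argument for coamenable groups only needs a net $(e_i)$ in $\Lj$ such that $\omega*e_i\to\omega$ for all $\omega$ and the maps $T_{e_i}$ on $\Linf$ are uniformly completely bounded. So conditions 1)--4) are also equivalent under this weaker assumption. We have not proved $4)\Rightarrow1)$ for arbitrary $\GG$.
\end{remark}

\section{Examples}\label{secex}

Let $\mathcal{P}$ be a nonempty set of primes with $\sum_{p\in\mathcal{P}}\frac1p<\infty$. Let $\mathcal{A}$ be the restricted product of the fields $\mathbb{Q}_p$ $(p\in\mathcal{P})$ with respect to the subrings $\mathbb{Z}_p$. By the Borel--Cantelli lemma, the complement of the group of units $\mathcal{A}^\times$ has Haar measure zero in $\mathcal{A}$.

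We recall the following facts from \cite[Sections 3 and 4]{BSV}. In the $ax+b$ group of $\mathcal{A}$, the stabilizers of the points $0$ and $-1$ form a matched pair. Their bicrossed product is a second countable locally compact quantum group, which we denote by $\GG_{\mathcal{P}}$. It is semi-regular if and only if $\mathcal{A}^\times$ is open in $\mathcal{A}$. Moreover,
\[
\mathrm{C}_0(\GG_{\mathcal{P}})\simeq\mathrm{C}_0(\mathcal{A})\rtimes_r\mathcal{A}^\times,
\]
where $\mathcal{A}^\times$ acts by multiplication.

\begin{proposition}
The quantum group $\GG_{\mathcal{P}}$ is coamenable, and $\LUC(\GG_{\mathcal{P}})$ is a \cst-algebra if and only if $\mathcal{P}$ is finite.
\end{proposition}

\begin{proof}
The group $\mathcal{A}^\times$ is abelian, so the reduced crossed product coincides with the full one. Evaluation at the fixed point $0\in\mathcal{A}$, together with the trivial representation of $\mathcal{A}^\times$, defines a character on it. Hence $\GG_{\mathcal{P}}$ is coamenable. (The same reasoning is applied to the quantum $az+b$ group in \cite[Section 7.2]{Krajczok}.)

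If $\mathcal{P}$ is finite, then $\mathcal{A}^\times=\prod_{p\in\mathcal{P}}\mathbb{Q}_p^\times$ is open in $\mathcal{A}$. If $\mathcal{P}$ is infinite, then every neighbourhood of $1$ in $\mathcal{A}$ contains an element with a zero coordinate, so $\mathcal{A}^\times$ is not open. The claim now follows from Theorem \ref{main}.
\end{proof}

Taking for $\mathcal{P}$ any infinite set of primes with $\sum_{p\in\mathcal{P}}\frac1p<\infty$, we obtain the answer to the problem stated in the introduction.

\begin{corollary}
There is a second countable, coamenable locally compact quantum group $\GG$ for which neither $\LUC(\GG)$ nor $\RUC(\GG)$ is closed under multiplication.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Baaj}
S.~Baaj.
Repr\'esentation r\'eguli\`ere du groupe quantique des d\'eplacements de Woronowicz.
\emph{Ast\'erisque}, 232:11--48, 1995.

\bibitem{BSV}
S.~Baaj, G.~Skandalis, and S.~Vaes.
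Non-semi-regular quantum groups coming from number theory.
\emph{Comm. Math. Phys.}, 235:139--167, 2003.

\bibitem{BT}
E.~B\'edos and L.~Tuset.
Amenability and co-amenability for locally compact quantum groups.
\emph{Internat. J. Math.}, 14(8):865--884, 2003.

\bibitem{CN}
J.~Crann and M.~Neufang.
Amenability and covariant injectivity of locally compact quantum groups.
\emph{Trans. Amer. Math. Soc.}, 368:495--513, 2016.

\bibitem{Davidson}
K.~R. Davidson.
\emph{\cst-algebras by example}.
Fields Institute Monographs 6, American Mathematical Society, 1996.

\bibitem{FKE}
R.~Faal, A.~A. Khosravi, and H.~R. Ebrahimi Vishki.
Noncommutative weak almost periodicity and left uniform continuity over locally compact quantum groups.
arXiv:2611.07168, 2026.

\bibitem{Granirer}
E.~E. Granirer.
Weakly almost periodic and uniformly continuous functionals on the Fourier algebra of any locally compact group.
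\emph{Trans. Amer. Math. Soc.}, 189:371--382, 1974.

\bibitem{HNR1}
Z.~Hu, M.~Neufang, and Z.-J. Ruan.
Completely bounded multipliers over locally compact quantum groups.
\emph{Proc. Lond. Math. Soc.}, 103:1--39, 2011.

\bibitem{HNR2}
Z.~Hu, M.~Neufang, and Z.-J. Ruan.
Convolution of trace class operators over locally compact quantum groups.
\emph{Canad. J. Math.}, 65:1043--1072, 2013.

\bibitem{Krajczok}
J.~Krajczok.
Modular properties of type I locally compact quantum groups.
arXiv preprint, June 2020.

\bibitem{KV}
J.~Kustermans and S.~Vaes.
Locally compact quantum groups in the von Neumann algebraic setting.
\emph{Math. Scand.}, 92(1):68--92, 2003.

\bibitem{Runde}
V.~Runde.
Uniform continuity over locally compact quantum groups.
\emph{J. Lond. Math. Soc.}, 80:55--71, 2009.

\bibitem{Salmi}
P.~Salmi.
Quantum semigroup compactifications and uniform continuity on locally compact quantum groups.
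\emph{Illinois J. Math.}, 54:469--483, 2010.

\bibitem{Voiculescu}
D.~Voiculescu.
A non-commutative Weyl--von Neumann theorem.
\emph{Rev. Roumaine Math. Pures Appl.}, 21:97--113, 1976.

\end{thebibliography}
\end{document}
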